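\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}

\title{Dirichlet processes with and without local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Dirichlet process need not have a local time, and we find the exact threshold. The sum of a c\`adl\`ag semimartingale and an adapted process with modulus of continuity $\omega$, in any time scale, has a local time if $\int_0^1\omega(h)^2h^{-2}dh<\infty$. Whenever this integral diverges, some adapted perturbation of Brownian motion, with modulus $\omega$ and zero quadratic variation, spends almost all its time in a fixed Lebesgue null set. The same test decides whether Lipschitz functions preserve the (weak) Dirichlet property. For perturbations of Brownian motion, the exact test for continuity of the local time is $\int_0^1\omega(h)h^{-3/2}dh<\infty$.
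\end{abstract}

{\bf Key words:} Dirichlet process; weak Dirichlet process; local time; calculus via regularization; Riesz product.

{\small\textbf{MSC 2020:} 60J55; 60H05; 60G48}

\section{Introduction}

This paper is about local times of real processes which are not semimartingales. A \emph{Dirichlet process} \cite{Fo} is obtained by adding to a local martingale an adapted process with zero quadratic variation. If the second summand is only required to have zero covariation with all continuous local martingales, one speaks of a \emph{weak Dirichlet process}, see \cite{ER,GR,CJMS}. Bandini and Russo \cite{BR} showed that a c\`adl\`ag weak Dirichlet process splits in exactly one way as
\begin{equation}\label{dec}
X=X^c+A,
\end{equation}
with $X^c$ a continuous local martingale and $A$ orthogonal to continuous local martingales, $A_0=0$. They also showed that a $C^1$ chain rule holds as soon as the regularized brackets of $X$ are bounded in probability, whether or not they converge.

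Decomposition \eqref{dec} gives $X$ an intrinsic clock $C=\langle X^c,X^c\rangle$, and therefore an occupation measure
\begin{equation}\label{occ}
\mu_t(E)=\int_0^t\one_E(X_s)\,dC_s,\qquad E\in\mathcal B(\R),\ t\in[0,T].
\end{equation}
We say that $X$ \emph{has a local time} if $\mu_T$ is almost surely absolutely continuous. Every semimartingale has one, by the Meyer--Tanaka formula, see Chapter IV of \cite{Pr}. Does every Dirichlet process have one?

The study of this problem goes back to Bouleau \cite{Bou}, who treated a class of functions of a semimartingale, and to Bertoin \cite{Be87,Be89}. Bertoin obtained local times for certain Dirichlet processes, in particular under assumptions on the $p$-variation of $A$ with $p<2$. For the Dirichlet processes arising from symmetric Markov processes, local times were constructed by Walsh \cite{Wa}. If $X^c$ is a Brownian motion independent of $A$, the Fourier method \cite{GH} gives a local time with no regularity of $A$ at all, so the difficulty lies in the dependence of $A$ on the past of $X^c$. For general Dirichlet processes we know of no earlier proof or counterexample.

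The problem reappears in chain rules. Lowther \cite{Lo} proved that a Lipschitz function $f$ of a real semimartingale is a Dirichlet process. When $X$ is itself only a Dirichlet process, he needed to assume that $\mu_T$ does not charge the set where $f$ is not differentiable. This assumption is still made in \cite{KW,Ke}. We show that it cannot be removed.

Our results are the following.
\begin{enumerate}
\item Theorem \ref{T:main} is a pointwise criterion. Let $X=S+A$, where $S$ is any c\`adl\`ag semimartingale, $A$ is c\`adl\`ag and adapted, and $C=\langle S^c,S^c\rangle$. Then the times $t$ at which
\[
\int_0^t\frac{|A_t-A_s|^2}{(C_t-C_s)^2}\,dC_s<\infty
\]
contribute only to the absolutely continuous part of $\mu_T$. No moment, Markov or independence assumption is made. This covers every $A$ of finite $p$-variation with $p<2$, and goes on to the gauges $x^2(\log\frac1x)^{1+\eta}$, $\eta>0$.

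\item Theorem \ref{T:counter} answers the question above in the negative. For every modulus $\omega$ with $\int_0^1\omega(h)^2h^{-2}dh=\infty$, we construct a Dirichlet process $B+A$ with singular occupation measure, where $B$ is a Brownian motion and $A$ has modulus $\omega$. Together with item 1, this gives an exact integral test.

\item For perturbations of Brownian motion, the exact test for a bounded, or jointly continuous, local time is $\int_0^1\omega(h)h^{-3/2}dh<\infty$, see Corollary \ref{C:tests}.

\item Absolute continuity of the mean occupation measure is necessary for a Lipschitz chain rule, see Proposition \ref{P:nec}. Consequently a Lipschitz function of a continuous Dirichlet process may have no quadratic variation, and may fail to be weak Dirichlet. Theorem \ref{T:equiv} shows that the test of item 2 is exact here too.
\end{enumerate}

From \cite{BR} we take the decomposition \eqref{dec}, whose continuous martingale part provides the clock. We keep track of the oscillation of $A$ scale by scale. For item 4 we combine the chain rule of \cite{BR} with a Baire category argument, which is a counterpart of the Banach--Steinhaus argument in Section 4.1 of that paper and follows the proof of the Vitali--Hahn--Saks theorem \cite{DS}.

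Other ingredients are borrowed from analysis. We differentiate a convex functional along the heat flow, as in de Bruijn's identity. Our localizing weights are an adapted version of the sawtooth domains used for the area integral \cite{St}. The counterexamples imitate Riesz products \cite{Zy}. Square Dini conditions are known to govern the absolute continuity of elliptic and parabolic measures \cite{FJK,LS}. In particular the integral in item 2 occurs in \cite{LS}, for the different problem of the hitting distribution of a deterministic curve.

\section{Preliminaries and notations}

We fix $T>0$. Processes are real valued and defined on a stochastic basis satisfying the usual conditions. The letter $c$ denotes constants which may change from line to line. We write $\gamma_h$ for the centered Gaussian density with variance $h$, and $\Gamma_h$ for its distribution function.

For c\`adl\`ag processes $Y,Z$ we set
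\[
[Y,Z]_\varepsilon(t)=\frac1\varepsilon\int_0^t(Y_{(s+\varepsilon)\wedge t}-Y_s)(Z_{(s+\varepsilon)\wedge t}-Z_s)\,ds .
\]
The covariation $[Y,Z]$ is the limit of these processes as $\varepsilon\to0$, uniformly in probability, when it exists. Following \cite{BR}, $Y$ has \emph{weakly finite quadratic variation} if the variables $[Y,Y]_\varepsilon(T)$ are tight for small $\varepsilon$. Regularized brackets are averages of quadratic sums:
\begin{equation}\label{aver}
[Y,Y]_\varepsilon(T)=\int_0^1\Sigma_{\varepsilon,u}(Y)\,du,\qquad
\Sigma_{\varepsilon,u}(Y):=\sum_{k\ge0}\big(Y_{((u+k+1)\varepsilon)\wedge T}-Y_{((u+k)\varepsilon)\wedge T}\big)^2 .
\end{equation}
We will use two known results.

\begin{theorem}[\cite{BR}, Sections 3.1 and 3.4]\label{T:BR}
A c\`adl\`ag weak Dirichlet process $X$ has a unique decomposition \eqref{dec}. If $X$ has weakly finite quadratic variation and $f\in C^1(\R)$, then $f(X)$ is a weak Dirichlet process with continuous martingale component $f(X_0)+\int_0^\cdot f'(X_s)\,dX^c_s$.
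\end{theorem}

\begin{theorem}[\cite{Lo}, a special case of Theorem 2.1]\label{T:Lo}
Let $X=M+A$, where $M$ is a continuous local martingale and $A$ is continuous and adapted. Assume that the quadratic sums of $A$ along partitions by stopping times tend to zero in probability with the mesh. Let $f$ be Lipschitz and, almost surely, differentiable at $X_t$ for $d\langle M,M\rangle$-a.e.\ $t$. Then the quadratic sums of $f(X)-\int_0^\cdot f'(X_s)\,dM_s$ tend to zero with the mesh, uniformly in probability.
\end{theorem}

\begin{definition}
A \emph{modulus} is a continuous, increasing, concave function $\omega:\R_+\to\R_+$ with $\omega(0)=0$. For $q\in\{1,2\}$ we set
\[
\cI_q(\omega)=\int_0^1\Big(\frac{\omega(h)}{\sqrt h}\Big)^q\,\frac{dh}h .
\]
A process $A$ is \emph{$\omega$-controlled} if, for almost every path, there is a nondecreasing $V:[0,T]\to\R_+$ such that $|A_t-A_s|\le\omega(V_t-V_s)$ for $s\le t$. If one can take $V_t=t$, we say that $A$ \emph{has modulus $\omega$}.
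\end{definition}

A process with finite $\psi$-variation, where $\psi=\omega^{-1}$, is $\omega$-controlled: take for $V_t$ its $\psi$-variation on $[0,t]$.

\section{Existence of local times}

\subsection{A pointwise criterion}

\begin{hypothesis}\label{H}
$X=S+A$, where $S$ is a c\`adl\`ag semimartingale and $A$ is a c\`adl\`ag adapted process with $A_0=0$.
\end{hypothesis}

Under this hypothesis we put $C=\langle S^c,S^c\rangle$ and define $\mu_t$ by \eqref{occ}. Every weak Dirichlet process satisfies Hypothesis \ref{H} with $S=X^c$. Moving a purely discontinuous local martingale or a finite variation process from $A$ to $S$ does not change $C$ or $\mu_t$. We set
\[
\cE_t=\int_0^t\frac{|A_t-A_s|^2}{(C_t-C_s)^2}\,\one_{\{C_s<C_t\}}\,dC_s,\qquad G=\{t\in[0,T]:\ \cE_t<\infty\}.
\]

\begin{theorem}\label{T:main}
Assume Hypothesis \ref{H}. Almost surely, simultaneously for all Lebesgue null Borel sets $N\subset\R$,
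\[
\int_0^T\one_G(t)\,\one_N(X_t)\,dC_t=0 .
\]
In particular, $X$ has a local time if, almost surely, $\cE_t<\infty$ for $dC$-a.e.\ $t$.
\end{theorem}

\begin{corollary}\label{C:suff}
Assume Hypothesis \ref{H}. Then $X$ has a local time in each of the following cases.
\begin{itemize}
\item[(i)] $A$ is $\omega$-controlled and $\cI_2(\omega)<\infty$.
\item[(ii)] Almost surely, $C$ is Lipschitz and $\int_0^T[A,A]_\varepsilon(T)\,\frac{d\varepsilon}\varepsilon<\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
For $A=0$ we recover the local time of a semimartingale. For $\omega(h)=h^{1/p}$, item (i) covers all $A$ of finite $p$-variation, $1\le p<2$, with jumps allowed both in $S$ and in $A$. The criterion is not necessary for an individual process, as the case of a deterministic $A$ shows. Section \ref{S:counter} shows that it is exact for each class defined by a modulus.
\end{remark}

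We first regularize $A$ in the clock $C$. Let $t(\sigma)=\inf\{t:C_t\ge\sigma\}$. Put $\bar A_\sigma=A_{t(\sigma)}$ for $0<\sigma\le C_T$, and $\bar A_\sigma=0$ otherwise. The image of Lebesgue measure on $]0,C_T]$ under $t(\cdot)$ is $dC$, and $C_{t(\sigma)}=\sigma$. Hence
\begin{equation}\label{Etime}
\cE_t=\int_0^{C_t}\frac{|A_t-\bar A_\sigma|^2}{(C_t-\sigma)^2}\,d\sigma .
\end{equation}
Fix a smooth probability density $\varphi$ with compact support in $]0,1[$. For $\tau\in\R$ and $h>0$ define
\begin{equation}\label{axi}
\begin{aligned}
a(\tau,h)&=\int_0^1\varphi(u)\,\bar A_{\tau-hu}\,du,\\
\xi(\tau,h)&=\frac1{h^4}\int_{-\infty}^\tau\int_{-\infty}^\tau e^{-(2\tau-\sigma-\sigma')/h}\,|\bar A_\sigma-\bar A_{\sigma'}|^2\,d\sigma\,d\sigma'.
\end{aligned}
\end{equation}
Their properties are collected in Lemma \ref{L:reg}. Since $t(\sigma)\le t$ for $\sigma\le C_t$, the processes $a(C_\cdot,h)$ and $\xi(C_\cdot,h)$ are adapted. They are also continuous and of finite variation. Thus
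\[
X^h_t:=S_t+a(C_t,h)
\]
is a semimartingale with the same jumps and the same bracket as $S$. If $t\in G$ and $C_t>0$, then \eqref{Etime} and Lemma \ref{L:reg}-(iii), with $z=A_t$, give
\begin{equation}\label{good}
\int_0^\infty\xi(C_t,h)\,dh<\infty\qquad\text{and}\qquad\lim_{h\to0}X^h_t=X_t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix a deterministic interval $I=]t_1,t_2]\subset[0,T]$ and $h_0\in\,]0,1]$. Below, $a$, $\xi$ and their derivatives are evaluated at $(C_t,h)$ unless stated otherwise.

\medskip\noindent\emph{Step a). The weights.} For $0\le h\le h_0$ set
\[
\theta(t,h)=\exp\Big(-\int_h^{h_0}\xi(C_t,\rho)\,d\rho\Big)\in[0,1].
\]
For $h>0$ this is a continuous adapted process of finite variation. Since $\partial_h\theta=\theta\xi\ge0$,
\begin{equation}\label{loss}
\int_0^{h_0}\theta(t,h)\,\xi(C_t,h)\,dh=1-\theta(t,0).
\end{equation}
By Lemma \ref{L:reg}-(ii), and because $\theta(t,h)\le\theta(t,\rho)$ for $h\le\rho$, the positive variation of $\theta(\cdot,h)$ on $I$ is at most
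\[
2\int_I\int_h^{h_0}\theta(t,\rho)\,\xi(C_t,\rho)\,\frac{d\rho}\rho\,dC_t .
\]
Let $v(h)=\theta(t_1,h)+\theta(t_2,h)+\int_I|d_t\theta(t,h)|$. This equals $2\theta(t_1,h)$ plus twice the positive variation. Tonelli's theorem and \eqref{loss} yield
\begin{equation}\label{var}
\int_0^{h_0}v(h)\,dh\le2h_0+4\int_I(1-\theta(t,0))\,dC_t .
\end{equation}

\medskip\noindent\emph{Step b). A smoothed occupation density.} On $I\times[0,1]$ consider the finite measure $m(dt\,du)=2(1-u)\,d[S,S]_t\,du$, and put $Y^h(t,u)=X^h_{t-}+u\Delta S_t$. For $0<h\le h_0$ and $x\in\R$ define, path by path,
\begin{align*}
p(h,x)&=\int\theta\,\gamma_h(x-Y^h)\,dm,\\
j(h,x)&=\int_I\theta\,\gamma_h(x-X^h_t)\,\partial_\tau a\,dC_t,\qquad
\tilde\jmath(h,x)=\int\theta\,\gamma_h(x-Y^h)\,\partial_ha\,dm,\\
w(h,x)&=\Big[\theta(t,h)\,\Gamma_h(x-X^h_t)\Big]_{t=t_1}^{t=t_2}-\int_I\Gamma_h(x-X^h_t)\,d_t\theta(t,h),
\end{align*}
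and define $R$ by
\begin{equation}\label{flux}
\tfrac12\,\partial_xp=j+w+R .
\end{equation}
The paths are bounded. So these functions are smooth in $x$ and have Gaussian decay, locally uniformly in $h>0$. This justifies the differentiations and integrations by parts below.

Apply It\^o's formula on $I$ to $\theta(t,h)\Gamma_h(x-X^h_t)$. By Taylor's formula, the second order term and the sum of the jump corrections add up to $\frac12\partial_xp$. Therefore, for each fixed $(h,x)$, almost surely,
\[
R(h,x)=\int_I\theta(t,h)\,\gamma_h(x-X^h_{t-})\,dS_t .
\]
Write $S=S_0+M+V$, with $M$ a locally square integrable martingale and $V$ of finite variation, and split $R=R^M+R^V$ accordingly. Recall that $\|\gamma_h\|_{L^2}^2=(4\pi h)^{-1/2}$. Minkowski's inequality gives $\|R^V(h,\cdot)\|_{L^2}\le\|\gamma_h\|_{L^2}\int_0^T|dV|$. If $(\tau_n)$ localizes $M$ in $L^2$, the It\^o isometry gives
\[
\E\big[\one_{\{\tau_n\ge T\}}\|R^M(h,\cdot)\|^2_{L^2}\big]\le\|\gamma_h\|_{L^2}^2\,\E\big[[M,M]_{\tau_n\wedge T}\big].
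\]
Since $h^{-1/2}$ is integrable at zero,
\begin{equation}\label{Rfin}
\int_0^{h_0}\|R(h,\cdot)\|_{L^2}^2\,dh<\infty\quad\text{a.s.}
\end{equation}
The rest of the proof is pathwise. Since $dC$ is the continuous part of $d[S,S]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
j^2\le p\int_I\theta\,\gamma_h(x-X^h_t)\,|\partial_\tau a|^2\,dC_t,\qquad
\tilde\jmath^{\,2}\le p\int\theta\,\gamma_h(x-Y^h)\,|\partial_ha|^2\,dm .
\end{equation}
Moreover $\|\partial_xw(h,\cdot)\|_{L^1}\le v(h)$. Finally, from $\partial_h\gamma_h=\frac12\gamma_h''$ and $\partial_h\theta\ge0$ we get
\begin{equation}\label{heat}
\partial_hp\ge\tfrac12\,\partial_x^2p-\partial_x\tilde\jmath .
\end{equation}

\medskip\noindent\emph{Step c). A differential inequality.} For $K>0$ and $r\ge0$ let $\Phi(r)=r-K\log(1+r/K)$. Then
\[
0\le\Phi(r)\le\frac{r^2}{2K},\qquad0\le\Phi'\le1,\qquad0\le\Phi''\le\frac1K,\qquad r\Phi''(r)\le1 .
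\]
Put $F(h)=\int\Phi(p)\,dx$ and $D(h)=\int\Phi''(p)(\partial_xp)^2\,dx$. By \eqref{flux},
\[
D=2\int\Phi''(p)\,\partial_xp\,(j+R)\,dx-2\int\Phi'(p)\,\partial_xw\,dx
\le\frac D2+2\int\Phi''(p)(j+R)^2\,dx+2v .
\]
Hence $D\le8\int\Phi''(p)j^2\,dx+8K^{-1}\|R\|_{L^2}^2+4v$. On the other hand, by \eqref{heat},
\[
-F'\le\frac D2-\int\Phi''(p)\,\partial_xp\;\tilde\jmath\,dx\le D+\frac12\int\Phi''(p)\,\tilde\jmath^{\,2}\,dx .
\]
We combine these bounds with \eqref{CS} and with $|\nabla a|^2\le c\,\xi$, see Lemma \ref{L:reg}-(i). This gives
\[
-F'(h)\le c\int_I\theta\,\xi\,d[S,S]_t+\frac8K\|R(h,\cdot)\|_{L^2}^2+4v(h),
\]
where $c$ only depends on $\varphi$. Integrating, and using \eqref{loss} and \eqref{var}, we obtain for all $h\in\,]0,h_0]$
\begin{equation}\label{upper}
F(h)\le c\int_I(1-\theta(t,0))\,d[S,S]_t+8h_0+\frac1K\Big(\|p(h_0,\cdot)\|_{L^2}^2+8\int_0^{h_0}\|R(\rho,\cdot)\|_{L^2}^2\,d\rho\Big).
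\end{equation}

\medskip\noindent\emph{Step d). Conclusion.} Let $N$ be a Lebesgue null Borel set, $U\supset N$ an open set of finite measure $|U|$, and $\eta\in\,]0,1[$. There is $c_{\eta,K}$ such that $\Phi(r)\ge(1-\eta)r-c_{\eta,K}$ for all $r\geq0$. Therefore
\[
F(h)\ge(1-\eta)\int_{I\cap G}\theta(t,0)\,\one_N(X_t)\Big(\int_U\gamma_h(x-X^h_t)\,dx\Big)dC_t-c_{\eta,K}|U| .
\]
By \eqref{good}, the inner integral tends to $1$ when $t\in G$, $C_t>0$ and $X_t\in N$. The set $\{C_t=0\}$ is $dC$-null. We let $h\to0$, then $|U|\to0$, then $\eta\to0$, and compare with \eqref{upper}. Letting finally $K\to\infty$, thanks to \eqref{Rfin} we find
\begin{equation}\label{key}
\int_{I\cap G}\theta(t,0)\,\one_N(X_t)\,dC_t\le c\int_I(1-\theta(t,0))\,d[S,S]_t+8h_0 .
\end{equation}
The exceptional event comes only from \eqref{Rfin}, so it does not depend on $N$. Thus, almost surely, \eqref{key} holds for all $N$, all rational $h_0$ and all $I$ with endpoints in $T\mathbb Q$. As $h_0\to0$, \eqref{good} shows that $\theta(t,0)\to1$ for $dC$-a.e.\ $t\in G$. Hence
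\[
\int_I\one_G(t)\one_N(X_t)\,dC_t\le c\,\lambda(I),\qquad\lambda:=\one_{G^c}\,dC+\sum_{s\le T}|\Delta S_s|^2\delta_s .
\]
By right continuity this extends to all intervals $]t_1,t_2]$, and so it is an inequality between measures. But $\lambda$ is carried by the union of $G^c$ and a countable set, and this union is null for $\one_G\,dC$. The measure on the left-hand side is therefore zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:suff}]
(i) The nondecreasing function $\sigma\mapsto V_{t(\sigma)}$ is differentiable at almost every $\tau\in\,]0,C_T[$. For such a $\tau$ there is $L\ge1$ with $V_{t(\tau)}-V_{t(\sigma)}\le L(\tau-\sigma)$ for all $\sigma\in\,]0,\tau]$. By concavity, $|\bar A_\tau-\bar A_\sigma|\le L\,\omega(\tau-\sigma)$. So $\cE_{t(\tau)}<\infty$ by \eqref{Etime}, and $G$ has full $dC$-measure.

(ii) The assumption implies $\int_0^T\int_0^t|A_t-A_s|^2(t-s)^{-2}\,ds\,dt<\infty$. For $dC$-a.e.\ $t$, the inner integral is finite and $C'_t>0$. The latter gives $\inf_{s<t}(C_t-C_s)/(t-s)>0$. Since $C$ is Lipschitz, $\cE_t<\infty$.
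\end{proof}

\subsection{Joint continuity}

\begin{theorem}\label{T:cont}
Let $X=B+A$, where $B$ is a standard Brownian motion for the given filtration and $A$ is adapted, vanishes at zero and has modulus $\omega$. If $\cI_1(\omega)<\infty$, then almost surely $\mu_t(dx)=\ell(t,x)\,dx$ for all $t\le T$, with $\ell$ bounded and continuous on $[0,T]\times\R$.
\end{theorem}

\begin{proof}
Here $C_t=t$, and $|\nabla a|\le c\,\omega(h)/h$ by Lemma \ref{L:reg}-(i). For $0<h\le1$ set
\[
p(h,t,x)=\int_0^t\gamma_h(x-X^h_s)\,ds,\qquad P(h)=\sup_xp(h,T,x)\le Th^{-1/2}.
\]
The time spent by $X^h$ in any interval of length $\sqrt h$ is at most $c\sqrt h\,P(h)$. Since $|\gamma_h^{(k)}(y)|\le c\,h^{-(k+1)/2}e^{-y^2/4h}$ for $k=1,2$, it follows that
\begin{equation}\label{ker}
\int_0^T|\gamma_h'(x-X^h_s)|\,ds\le c\,h^{-1/2}P(h),\qquad
\int_0^T|\gamma_h^{(k)}(x-X^h_s)|^2\,ds\le c\,h^{-k-1/2}P(h).
\end{equation}
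We differentiate $p$ in $h$, and rewrite the term $\frac12\int_0^t\gamma_h''(x-X^h_s)\,ds$ by It\^o's formula for $\gamma_h(x-X^h)$. This gives
\begin{equation}\label{dp}
\partial_hp=\gamma_h(x-X^h_t)-\gamma_h(x)+\int_0^t\gamma_h'(x-X^h_s)(\partial_\tau a-\partial_ha)(s,h)\,ds+M_h(t,x),
\end{equation}
where $M_h(t,x)=\int_0^t\gamma_h'(x-X^h_s)\,dB_s$. Identity \eqref{dp} provides a version of $M_h$ which is smooth in $x$ and vanishes at infinity. By It\^o's formula for $\gamma_h'(x-X^h)$, its derivative is $\partial_xM_h=\int_0^\cdot\gamma_h''(x-X^h_s)\,dB_s$.

The Burkholder--Davis--Gundy inequality, \eqref{ker} and $\|\gamma_h^{(k)}\|_{L^2}^2=c\,h^{-k-1/2}$ yield, for $k=1,2$,
\[
\int\E\sup_t|\partial_x^{k-1}M_h|^4\,dx\le c\,\E\int\Big(\int_0^T|\gamma_h^{(k)}(x-X^h_s)|^2\,ds\Big)^2dx\le c\,h^{-2k-1}\,\E P(h).
\]
Now $\sup_xM_h^4\le4\int|M_h|^3|\partial_xM_h|\,dx$. By H\"older's inequality, $\E\sup_{t,x}M_h^4\le c\,h^{-7/2}\,\E P(h)$. Going back to \eqref{dp},
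\[
\E\sup_{t,x}|\partial_hp|\le c\,\big(h^{-7/8}+\omega(h)h^{-3/2}\big)\big(1+\E P(h)\big).
\]
The first bracket is integrable on $]0,1]$, and $P(h)\le P(1)+\int_h^1\sup_{t,x}|\partial_hp(\rho,t,x)|\,d\rho$. Gronwall's lemma shows that $\E P(h)$ is bounded. Hence $\int_0^1\sup_{t,x}|\partial_hp|\,dh<\infty$ a.s., and $p(h,\cdot,\cdot)$ converges uniformly, as $h\to0$, to a bounded continuous function $\ell$. Since $X^h\to X$ uniformly, $p(h,t,x)\,dx$ converges weakly to $\mu_t$. This identifies $\ell$.
\end{proof}

\section{Dirichlet processes without local times}\label{S:counter}

\subsection{Sharpness of the two tests}

\begin{theorem}\label{T:counter}
Let $B$ be a standard Brownian motion, $\omega$ a modulus and $q\in\{1,2\}$. Assume $\cI_q(\omega)=\infty$. Then there is a process $A$ with modulus $\omega$ and $A_0=0$, adapted to the filtration of $B$, such that
\begin{equation}\label{little}
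|A_t-A_s|\le\epsilon(|t-s|)\sqrt{|t-s|}
\end{equation}
for a bounded deterministic function $\epsilon$ with $\epsilon(0+)=0$, and such that $X=B+A$ has the following property.
\begin{itemize}
\item[(i)] If $q=2$, there is a deterministic Lebesgue null Borel set $N$ with $\P(X_t\in N)=1$ for every $t>0$. In particular $\mu_T$ is almost surely carried by $N$.
\item[(ii)] If $q=1$, then almost surely $\mu_T$ has no bounded density.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:sense}
By \eqref{little}, the quadratic sums of $A$ tend to zero with the mesh, uniformly over all paths and all partitions. So $X$ is a Dirichlet process both in the sense of discretization and in the sense of regularization. We have $X^c=B$ and $[X,X]_t=t$.
\end{remark}

Corollary \ref{C:suff} and Theorems \ref{T:cont} and \ref{T:counter} give at once the following.

\begin{corollary}\label{C:tests}
Let $\omega$ be a modulus. Consider the Dirichlet processes $B+A$, where $B$ is a Brownian motion and $A$ has modulus $\omega$, $A_0=0$.
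\begin{itemize}
\item[(i)] All of them have a local time if and only if $\cI_2(\omega)<\infty$.
\item[(ii)] All of them have a bounded local time if and only if $\cI_1(\omega)<\infty$. In this case the local times are jointly continuous.
\end{itemize}
\end{corollary}

\begin{example}
Let $\omega(h)=\sqrt h\,(\log\frac1h)^{-\kappa}$ near zero. For $\kappa>1$ the local time is continuous. For $\frac12<\kappa\le1$ it exists, but it may be unbounded. For $0<\kappa\le\frac12$ it may fail to exist. The case $\kappa=\frac12$ shows that the integral condition in Corollary \ref{C:suff}-(ii) cannot be replaced by $[A,A]_\varepsilon(T)=O(1/\log\frac1\varepsilon)$.
\end{example}

\subsection{The construction}

At step $k$ we push the process slightly towards the lattice $2\pi\Lambda^{-k}\mathbb Z$. The push is averaged over the recent past, so it creates no quadratic variation.

In this subsection the constants in $O(\cdot)$ are absolute. The integer $\Lambda\ge8$ is large compared with them, and $n_k=\Lambda^k$. Let $(\delta_k)_{k\ge1}$ be the sequence given by Lemma \ref{L:mod}. In particular $0\le\delta_k\le1/\Lambda$, $\delta_k\to0$ and $\sum\delta_k^q=\infty$. Starting from $X^{(0)}=B$, define for $k\ge1$
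\[
\vartheta^k=n_kX^{(k-1)},\qquad
y^k_t=n_k^2\int_0^te^{-n_k^2(t-s)}\sin\vartheta^k_s\,ds,\qquad
X^{(k)}=X^{(k-1)}-\frac{\delta_k}{n_k}\,y^k .
\]
Then $|y^k|\le1$ and $\dot y^k=n_k^2(\sin\vartheta^k-y^k)$. We set
\[
A=-\sum_{k\ge1}\frac{\delta_k}{n_k}\,y^k,\qquad X=B+A .
\]
The process $A$ is adapted, and
\[
|A_{t+h}-A_t|\le2\sum_k\delta_k\min(n_k^{-1},n_kh)=2\sqrt h\sum_k\delta_k\min\Big(\frac1{n_k\sqrt h},\,n_k\sqrt h\Big).
\]
So $A$ has modulus $\omega$ by Lemma \ref{L:mod}, and \eqref{little} holds because $\delta_k\to0$.

The influence of the other scales on scale $k$ is measured by $e_k=\sum_{i\ne k}\delta_i\Lambda^{-|i-k|}\le1/\Lambda$. Indeed,
\begin{equation}\label{other}
dX^{(k-1)}_t=dB_t+b^k_t\,dt\quad\text{with }|b^k|\le2n_ke_k,\qquad\text{and}\qquad n_k|X-X^{(k)}|\le e_k .
\end{equation}
Separating the indices $i\le m$ from the others, and using $2\delta_i\delta_k\le\delta_i^2+\delta_k^2$, we get
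\begin{equation}\label{young}
\sum_{k\le m}e_k\le\frac4\Lambda\sum_{k\le m}\delta_k+1,\qquad
\sum_{k\le m}\delta_ke_k\le\frac4\Lambda\sum_{k\le m}\delta_k^2+1 .
\end{equation}

Consider the operator $\mathcal G=\frac12\partial_\vartheta^2+(\sin\vartheta-y)\partial_y$ and the functions
\[
\Psi_1=\cos\vartheta,\qquad\Psi_2=\cos2\vartheta,\qquad\Psi_3=y\sin\vartheta-\tfrac13-\cos2\vartheta .
\]
A direct computation gives $\mathcal G\Psi_i=-\kappa_i\Psi_i$, with $(\kappa_1,\kappa_2,\kappa_3)=(\frac12,2,\frac32)$. For $|y|\le1$, both $|\Psi_i|$ and $|\partial_\vartheta\Psi_i|$ are at most $3$. Write $\Psi_i^k=\Psi_i(\vartheta^k,y^k)$. It\^o's formula reads
\begin{equation}\label{eigen}
d\Psi_i^k=-\kappa_in_k^2\,\Psi_i^k\,dt+n_k\,\partial_\vartheta\Psi_i(\vartheta^k,y^k)\,(dB_t+b^k_t\,dt).
\end{equation}
Since $n_kX^{(k)}=\vartheta^k-\delta_ky^k$ and $y\sin\vartheta=\frac13+\Psi_2+\Psi_3$, Taylor's formula gives
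\begin{equation}\label{bias}
\cos(n_kX^{(k)})=\frac{\delta_k}3+\Psi_1^k+\delta_k(\Psi_2^k+\Psi_3^k)+O(\delta_k/\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:counter}-(i)]
Fix $t>0$. We solve \eqref{eigen} by variation of constants and insert the result in \eqref{bias}. By \eqref{other},
\[
\cos(n_kX_t)=\frac{\delta_k}3+U_k+O\big(\delta_k/\Lambda+e_k+e^{-n_k^2t/2}\big),
\]
where $U_k=\int_0^tu_k(s)\,dB_s$ for an adapted integrand with $|u_k(s)|\le9n_ke^{-n_k^2(t-s)/2}$. By the It\^o isometry,
\[
|\E[U_iU_k]|\le\frac{162\,n_in_k}{n_i^2+n_k^2}\le162\,\Lambda^{-|i-k|}.
\]
Put $\sigma_m=\sum_{k\le m}\delta_k^2$ and $Z_m(x)=\sum_{k\le m}\delta_k\cos(n_kx)$. Then $\E[(\sum_{k\le m}\delta_kU_k)^2]=O(\sigma_m)$. For $\Lambda$ large, \eqref{young} gives
\[
Z_m(X_t)\ge\frac{\sigma_m}4-c_t+\sum_{k\le m}\delta_kU_k,
\]
with a constant $c_t$ independent of $m$. Since $\sigma_m\to\infty$, Chebyshev's inequality shows that
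\[
\P\big(Z_m(X_t)\le\sigma_m/5\big)=O(1/\sigma_m)\quad\text{for large }m .
\]
On the other hand $\int_0^{2\pi}Z_m^2\,dx=\pi\sigma_m$. So the set $\{Z_m>\sigma_m/5\}$ has measure at most $25\pi/\sigma_m$ in each period. Choose $m_i$ with $\sigma_{m_i}\ge i^2$, and let
\[
N=\{x\in\R:\ Z_{m_i}(x)>\sigma_{m_i}/5\ \text{ for infinitely many }i\}.
\]
This set does not depend on $t$. By the Borel--Cantelli lemma, $N$ is Lebesgue null and $\P(X_t\in N)=1$. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}-(ii)]
We test the occupation measure against the Riesz products
\[
Q_m(x)=\prod_{k\le m}\big(1+\tfrac12\cos(n_kx)\big),\qquad Q_0=1 .
\]
We have $2^{-m}\le Q_m\le2^m$ and $\int_0^{2\pi}Q_m\,dx=2\pi$. The $l$-th derivative of the $k$-th factor is bounded in absolute value by $n_k^l$ times that factor. By Leibniz's rule,
\begin{equation}\label{leib}
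|Q_m^{(l)}|\le(2n_m)^l\,Q_m,\qquad l\ge0 .
\end{equation}
Set $J_m=\int_0^TQ_m(X^{(m)}_t)\,dt\ge2^{-m}T$. We claim that $J_m\to\infty$ a.s.

Fix $m\ge1$ and write $Q=Q_{m-1}$, $n=n_m$ and $Y=X^{(m-1)}$. By \eqref{leib}, $|Q^{(l)}|\le(2n/\Lambda)^lQ$. In particular $Q(X^{(m)})=Q(Y)(1+O(\delta_m/\Lambda))$. With \eqref{bias} this gives
\begin{equation}\label{Jm}
J_m=\Big(1+\frac{\delta_m}6+O\Big(\frac{\delta_m}\Lambda\Big)\Big)J_{m-1}+\frac12H_1+\frac{\delta_m}2(H_2+H_3),\qquad
H_i:=\int_0^TQ(Y)\,\Psi_i^m\,dt .
\end{equation}
Below, $\zeta$ stands for random variables with $\|\zeta\|_{L^2(\P)}\le c_T2^m/n$.

We apply It\^o's formula to $Q(Y)\Psi_i^m$ and use \eqref{eigen}. The drift is
\[
-\kappa_in^2Q\Psi_i+\tfrac12Q''\Psi_i+nQ'\partial_\vartheta\Psi_i+b^m(Q'\Psi_i+nQ\,\partial_\vartheta\Psi_i)=-\kappa_in^2Q\Psi_i+O(n^2/\Lambda)\,Q,
\]
and the coefficient of $dB$ is $O(2^mn)$. Dividing by $\kappa_in^2$, we get
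\[
H_i=O(1/\Lambda)\,J_{m-1}+\zeta,\qquad i=2,3 .
\]

For $H_1$ we need a better bound. The function
\[
g(x)=\operatorname{Re}\Big(e^{\mathrm inx}\sum_{l\ge0}\frac{(-1)^lQ^{(l)}(x)}{(\mathrm in)^{l+1}}\Big)
\]
satisfies $|g|\le2Q/n$ and $g'(x)=Q(x)\cos(nx)$. It is $2\pi$-periodic, and it has mean zero because $Q$ has degree less than $n$. So a primitive of $g$ has oscillation $O(2^m/n)$. It\^o's formula for this primitive along $Y$, together with \eqref{other}, gives
\[
\tfrac12H_1=O(2^m/n)-\int_0^Tg(Y)\,(dB_t+b^m_t\,dt)=O(e_m)\,J_{m-1}+\zeta .
\]

Inserting these bounds in \eqref{Jm}, we obtain
\[
\frac{J_m}{J_{m-1}}=1+\frac{\delta_m}6+O\Big(\frac{\delta_m}\Lambda+e_m\Big)+\zeta_m',\qquad\|\zeta'_m\|_{L^2(\P)}\le c_T(4/\Lambda)^m .
\]
Almost surely $\sum|\zeta_m'|<\infty$. Hence, for all large $m$,
\[
\log(J_m/J_{m-1})=\delta_m/6+O(\delta_m/\Lambda+e_m+|\zeta'_m|).
\]
For $\Lambda$ large, the claim follows from \eqref{young} and $\sum\delta_m=\infty$.

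By \eqref{other} and \eqref{leib}, $Q_m(X)\ge e^{-2}Q_m(X^{(m)})$. So $\int Q_m\,d\mu_T\to\infty$ a.s. But $\mu_T$ has compact support, and $Q_m$ is nonnegative with mean one over a period. A bounded density would keep these integrals bounded.
\end{proof}

\section{Chain rules for Lipschitz functions}

The next result shows that Theorem \ref{T:BR} can extend to Lipschitz functions only if the occupation measure charges no fixed null set.

\begin{proposition}\label{P:nec}
Let $X$ be a c\`adl\`ag weak Dirichlet process with weakly finite quadratic variation. Suppose that $[f(X),X^c]_\varepsilon(T)$ converges in probability for every Lipschitz $f$. This holds, in particular, if all the processes $f(X)$ are weak Dirichlet. Then $\mu_T(N)=0$ a.s., for every Lebesgue null Borel set $N$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the unit ball of $L^\infty(\R)$, equipped with the distance of $L^1(e^{-|x|}dx)$. It is a complete metric space. For $g\in\mathcal U$ put $f_g(x)=\int_0^xg(y)\,dy$ and $\mathcal T_n(g)=[f_g(X),X^c]_{1/n}(T)$. Convergence of $g$ in $\mathcal U$ implies locally uniform convergence of $f_g$, so each $\mathcal T_n:\mathcal U\to L^0(\P)$ is continuous. By assumption these maps have a pointwise limit $\mathcal T$. By Baire's theorem, $\mathcal T$ is continuous at some $g_0\in\mathcal U$.

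Any $g\in\mathcal U$ can be written as $g^1-g^2$, with
\[
g^1=g_0+g\,\one_{\{gg_0\le0\}},\qquad g^2=g_0-g\,\one_{\{gg_0>0\}} .
\]
Both functions belong to $\mathcal U$, and $|g^i-g_0|\le|g|$. Since $\mathcal T(g)=\mathcal T(g^1)-\mathcal T(g^2)$, the map $\mathcal T$ is continuous at zero.

Let $N$ be a compact null set and $g_k=(1-k\operatorname{dist}(\cdot,N))^+$, $k\ge1$. Then $g_k\to0$ in $\mathcal U$, so $\mathcal T(g_k)\to0$ in probability. But $f_{g_k}\in C^1$, so Theorem \ref{T:BR} gives
\[
\mathcal T(g_k)=\int_0^Tg_k(X_s)\,dC_s\longrightarrow\mu_T(N).
\]
Thus $\mu_T(N)=0$ a.s. The general case follows from the inner regularity of the finite measure $\E[\mu_T(\cdot)/(1+C_T)]$.
\end{proof}

\begin{corollary}\label{C:lip}
Let $X=B+A$ be the Dirichlet process of Theorem \ref{T:counter}-(i). There is a Lipschitz function $f$ such that $f(X)$ is not a weak Dirichlet process and has no quadratic variation, either by regularization or as a limit along all partitions with vanishing mesh.
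\end{corollary}

\begin{proof}
By Proposition \ref{P:nec}, there is a Lipschitz $f_0$ such that $[f_0(X),B]_\varepsilon(T)$ does not converge in probability. The same is then true for $f_1=f_0+\mathrm{Id}$. So neither $f_0(X)$ nor $f_1(X)$ is weak Dirichlet. By the Cauchy--Schwarz inequality $[f_0(X),A]_\varepsilon(T)\to0$, hence $[f_0(X),X]_\varepsilon(T)$ does not converge. By polarization, $[f(X),f(X)]_\varepsilon(T)$ does not converge for some $f\in\{f_0,f_1\}$.

By \eqref{little}, the quadratic sums of $f(X)$ along deterministic partitions of $[0,T]$ are bounded in $L^2(\P)$. If they converged in probability as the mesh tends to zero, they would converge in $L^1(\P)$. By \eqref{aver}, so would $[f(X),f(X)]_\varepsilon(T)$, a contradiction.
\end{proof}

\begin{theorem}\label{T:equiv}
Let $\omega$ be a modulus. Let $\mathcal X_\omega$ be the class of continuous weak Dirichlet processes $X=X^c+A$, on arbitrary stochastic bases, such that $A$ is $\omega$-controlled. The following are equivalent.
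\begin{itemize}
\item[(i)] $\cI_2(\omega)<\infty$.
\item[(ii)] Every $X\in\mathcal X_\omega$ has a local time.
\item[(iii)] For every $X\in\mathcal X_\omega$ and every Lipschitz $f$, $f(X)$ is a Dirichlet process with martingale part $f(X_0)+\int_0^\cdot f'(X_s)\,dX^c_s$, where $f':=0$ at points of non-differentiability.
\item[(iv)] For every $X\in\mathcal X_\omega$ and every Lipschitz $f$, $f(X)$ is a weak Dirichlet process.
\end{itemize}
\end{theorem}

\begin{proof}
Items (i) and (ii) are equivalent by Corollary \ref{C:suff} and Theorem \ref{T:counter}. Clearly (iii) implies (iv), and (iv) implies (i) by Corollary \ref{C:lip}. It remains to deduce (iii) from (i).

We have $\omega(h)^2/h\le2\int_h^{2h}\omega(\rho)^2\rho^{-2}\,d\rho\to0$ as $h\to0$. Given $\eta>0$, choose $v>0$ such that $\omega(h)^2\le\eta h$ on $[0,v]$. In any partition $(t_i)$, at most $V_T/v$ intervals carry an increment of $V$ larger than $v$. So
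\[
\sum_i|A_{t_{i+1}}-A_{t_i}|^2\le\eta V_T+\frac{V_T}v\max_i|A_{t_{i+1}}-A_{t_i}|^2 .
\]
Since $A$ is continuous, its quadratic sums tend to zero with the mesh, almost surely and uniformly over partitions. By (ii), $\mu_T$ does not charge the null set where $f$ is not differentiable. Thus Theorem \ref{T:Lo} applies to $W=f(X)-f(X_0)-M$, where $M=\int_0^\cdot f'(X_s)\,dX^c_s$. In particular $\Sigma_{\varepsilon,u}(W)\to0$ in probability for each $u$.

To pass to regularized brackets we may assume, by stopping, that $X^c-X_0$ and $M$ are bounded. If $L$ is the Lipschitz constant of $f$, then
\[
\big(\Sigma_{\varepsilon,u}(W)-3L^2\Sigma_{\varepsilon,u}(A)\big)^+\le3L^2\Sigma_{\varepsilon,u}(X^c)+3\Sigma_{\varepsilon,u}(M).
\]
By Burkholder's inequality the right-hand side is bounded in $L^2(du\otimes\P)$. So the left-hand side tends to zero in $L^1(du\otimes\P)$. Since $\sup_u\Sigma_{\varepsilon,u}(A)\to0$ a.s., \eqref{aver} shows that $[W,W]_\varepsilon(T)\to0$ in probability. Finally,
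\[
\sup_{t\le T}[W,W]_\varepsilon(t)\le[W,W]_\varepsilon(T)+\sup_{|t-s|\le\varepsilon}|W_t-W_s|^2 ,
\]
and therefore $[W,W]=0$.
\end{proof}

\appendix
\section{Some technical results}

\begin{lemma}\label{L:reg}
Let $\bar A:\R\to\R$ be bounded and Borel, and let $a,\xi$ be given by \eqref{axi}. On $\R\times\,]0,\infty[$, the function $a$ is smooth and $\xi$ is locally Lipschitz. The following hold, with $c$ depending only on $\varphi$.
\begin{itemize}
\item[(i)] $|\nabla a(\tau,h)|\le c\,h^{-3}\iint_{[\tau-h,\tau]^2}|\bar A_\sigma-\bar A_{\sigma'}|\,d\sigma\,d\sigma'$, and $|\nabla a|^2\le c\,\xi$.
\item[(ii)] For each $h$, $\partial_\tau\xi\ge-2\xi/h$ for a.e.\ $\tau$.
\item[(iii)] Let $z\in\R$ and $\mathcal J=\int_{-\infty}^\tau|\bar A_\sigma-z|^2(\tau-\sigma)^{-2}\,d\sigma$. Then $\int_0^\infty\xi(\tau,h)\,dh\le4\mathcal J$ and $|a(\tau,h)-z|^2\le c\,h\,\mathcal J$.
\end{itemize}
\end{lemma}

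\begin{proof}
The regularity follows from the boundedness of $\bar A$, since $a=h^{-1}\int\varphi(\frac{\tau-\sigma}h)\bar A_\sigma\,d\sigma$.

(i) We have $\nabla a=h^{-2}\int\chi(\frac{\tau-\sigma}h)\bar A_\sigma\,d\sigma$, where $\chi(u)=(\varphi'(u),-(u\varphi(u))')$ has integral zero. So we may subtract from $\bar A$ its mean on $[\tau-h,\tau]$, which gives the first bound. The second follows by the Cauchy--Schwarz inequality.

(ii) The function $\tau\mapsto e^{2\tau/h}\xi(\tau,h)$ is nondecreasing.

(iii) From $|\bar A_\sigma-\bar A_{\sigma'}|^2\le2|\bar A_\sigma-z|^2+2|\bar A_{\sigma'}-z|^2$ we get
\[
\xi(\tau,h)\le\frac4{h^3}\int_{-\infty}^\tau e^{-(\tau-\sigma)/h}|\bar A_\sigma-z|^2\,d\sigma .
\]
Since $\int_0^\infty h^{-3}e^{-r/h}\,dh=r^{-2}$, the first bound follows. By Jensen's inequality, $|a-z|^2\le c\,h^{-1}\int_{\tau-h}^\tau|\bar A_\sigma-z|^2\,d\sigma\le c\,h\,\mathcal J$.
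\end{proof}

\begin{lemma}\label{L:mod}
Let $\Lambda\ge8$, $q\in\{1,2\}$, and let $\omega$ be a modulus with $\cI_q(\omega)=\infty$. There are $\delta_k\in[0,1/\Lambda]$, $k\ge1$, such that $\delta_k\to0$, $\sum\delta_k^q=\infty$ and
\[
2\sum_{k\ge1}\delta_k\min(\Lambda^{-k},\Lambda^kh)\le\omega(h),\qquad h>0 .
\]
\end{lemma}

\begin{proof}
Put $d_k=\min(1,\Lambda^k\omega(\Lambda^{-2k}))$. On $[\Lambda^{-2k-2},\Lambda^{-2k}]$ we have $\omega(h)/\sqrt h\le\Lambda^{k+1}\omega(\Lambda^{-2k})$, so $\sum d_k^q=\infty$. By monotonicity and concavity,
\begin{equation}\label{each}
d_k\min(\Lambda^{-k},\Lambda^kh)\le\omega(\Lambda^{-2k})\min(1,\Lambda^{2k}h)\le\omega(h).
\end{equation}
Let $\mathcal K=\{k:\ d_i\le2^{|i-k|}d_k\text{ for all }i\}$. Given $l$, choose $k$ maximizing $d_k2^{-|k-l|}$. Then $d_l\le2^{-|k-l|}d_k$, and $k\in\mathcal K$ by the triangle inequality. Hence $\sum_ld_l^q\le3\sum_{k\in\mathcal K}d_k^q$, and the latter sum diverges.

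Fix $h>0$ and consider the left-hand side of \eqref{each} along $k\in\mathcal K$. On the finite set where $\Lambda^{-2k}>h$, it is at least doubled from one index to the next. Where $\Lambda^{-2k}\le h$, it is at least halved. By \eqref{each}, its sum over $\mathcal K$ is at most $4\omega(h)$. It suffices to take $\delta_k=\eta_kd_k\one_{\mathcal K}(k)$, where $\eta_k\in\,]0,1/\Lambda]$ tends to zero so slowly that $\sum\delta_k^q=\infty$.
\end{proof}

\end{document}
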